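\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\modG}{\vert G\vert_{\Theta}}
\newcommand{\minG}{\vert G\vert_{\Gamma}}
\newcommand{\VG}{V_{\Gamma}}
\newcommand{\VT}{V_{\Theta}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\fC}{\breve{\mathscr{C}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cb}{\mathfrak{c}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\uc}[1]{\lfloor #1\rfloor}
\newcommand{\dc}[1]{\lceil #1\rceil}
\DeclareMathOperator{\crit}{crit}
\newcommand{\Ccomp}{$\mathscr{C}$-com\-pac\-ti\-fi\-ca\-tion}
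\newcommand{\Csys}{$\mathscr{C}$-system}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}

\begin{document}

\title{Ends, critical vertex sets and Eberlein compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spaces formed by the ends and critical vertex sets of a graph are precisely the zero-dimensional, monotonically normal Eberlein compacta, and that the critical vertex sets can form any $\sigma$-discrete subset of such a space, and no other subset.

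Kurkofka and Pitz proved that these points give the coarsest, and the $\aleph_0$-tangles the finest, of the so-called $\mathscr{C}$-compactifications of a graph. We classify all $\mathscr{C}$-compactifications. They are described by two intrinsic conditions, they form a product lattice with one factor for each critical vertex set, and all of them are realised simultaneously by a chordal graph on a special order tree.

As an application, we show that a subspace of an end space is itself an end space if and only if its complement is a countable union of locally closed sets. This answers a question of Aurichi, Boska, Giacopello and Magalh\~aes J\'unior.
\end{abstract}

\maketitle

\section{Introduction}

A graph that is not locally finite need not be compactified by its ends. Diestel~\cite{Diestel17} overcame this by adding all the $\aleph_0$-tangles of a graph $G$, which yields its \emph{tangle compactification} $\modG$. Kurkofka and Pitz~\cite{KP} then found that far fewer points will do. Besides the ends, one point suffices for each \emph{critical} vertex set, a finite set $X$ such that infinitely many components of $G-X$ have neighbourhood $X$. Their compactification $\minG$ has the remainder $\Gamma=\Omega\sqcup\crit(G)$, where $\Omega$ is the end space and $\crit(G)$ is the set of critical vertex sets.

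Both spaces come from one construction: compactify the set of components of $G-X$ for each finite $X$ in a compatible way, and attach the inverse limit to~$G$. The results are called \emph{\Ccomp s}, and the main theorem of~\cite{KP} says that $\minG$ is the coarsest of them and $\modG$ the finest. This identifies the two extremes of the class, and it leaves three questions:
\begin{enumerate}
\item \emph{Which compactifications of a given graph are \Ccomp s, and how are they ordered?}
\item \emph{Which spaces arise as $\minG$ or as its remainder, and where in them can the critical vertex sets lie?}
\item \emph{Is there a simple class of graphs that yields all \Ccomp s?}
\end{enumerate}
We answer all three. The edges are attached in the same way in every \Ccomp , so we treat these spaces as Hausdorff compactifications of the discrete vertex set~$V$.

For question (i), we show in Theorem~\ref{thm:lattice} that neither inverse systems nor ends are needed to describe the two extremes. Among \emph{all} Hausdorff compactifications of~$V$, the one given by $\minG$ is the coarsest in which the components of the graphs $G-X$ have open closures. The one given by $\modG$ is the finest in which any two vertex sets with disjoint closures can be separated by finitely many vertices. The \Ccomp s are precisely those with both properties. They form a complete lattice, which is a product with one factor for every critical vertex set.

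Our main result answers question (ii). It provides the converse to the theorem that ends and critical vertex sets compactify every graph. For the remainder it reads as follows (Corollary~\ref{cor:remainder}; Theorem~\ref{thm:main} includes the vertices):
\begin{quote}
\emph{A space $K$ with a subset $D$ is of the form $(\Gamma,\crit(G))$ for some graph $G$, up to homeomorphism, if and only if $K$ is a zero-dimensional, monotonically normal Eberlein compactum and $D$ is a countable union of discrete subspaces.}
\end{quote}
In particular, the compact end spaces are exactly the zero-dimensional, monotonically normal Eberlein compacta, and arbitrary end spaces are obtained from these by deleting $\sigma$-discrete sets.

For question (iii), we prove in Theorem~\ref{thm:normalform} that every graph $G$ has the same \Ccomp s as a chordal graph $H$ that is defined by a special tree order on the same vertex set. Moreover, any two vertex sets are linked by infinitely many disjoint paths in $G$ if and only if they are so linked in~$H$.

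The closest earlier results concern the end space alone, whose topological characterisation Diestel~\cite[Problem~5.1]{Diestel92} asked for in 1992. Kurkofka and Pitz~\cite{KPrep} showed that end spaces are precisely the ray spaces of special order trees. We do not use this theorem, and Theorem~\ref{thm:normalform} extends it from the ends to the vertices, the critical vertex sets and the tangles. Pitz~\cite{Pitz} characterised end spaces by the existence of a certain nested subbase. He also showed that end spaces are monotonically normal and, using a theorem of Gruenhage~\cite{Gruenhage}, that compact end spaces are Eberlein. We prove the converse, in which no nested family is given in advance. Characterisations by topological games were found by Aurichi, Boska, Giacopello and Magalh\~aes J\'unior~\cite{ABGM} and by Duzi, Fernandes and Magalh\~aes J\'unior~\cite{DFM}. Beyond the ends, Elm and Kurkofka~\cite{ElmKurkofka} constructed a nested set of separations that distinguishes all points of~$\Gamma$, and Mar and Boska~\cite{MarBoska} described the tangle space by Stone duality.

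Our method also determines which subspaces of an end space are end spaces, a problem posed in~\cite[Question~4.6]{ABGM}. It was known that open~\cite{KMP}, closed~\cite{Pitz}, $G_\delta$~\cite{ABGM} and scattered~\cite{DFM} subspaces are end spaces, and the problem had been solved for metrisable end spaces~\cite{ABGM} and for subspaces of size less than the continuum~\cite{DFM}. By Theorem~\ref{thm:subspaces}, a subspace is an end space if and only if its complement is a countable union of locally closed sets.

The sections are arranged as follows. Section~\ref{sec:review} collects what we need from~\cite{KP} and from general topology, and Section~\ref{sec:lattice} answers question~(i).

In Section~\ref{sec:Eberlein} we show that the vertices, ends and critical vertex sets of any graph form an Eberlein compactum. We also introduce \emph{separator maps}, a topological counterpart of the finite vertex separators of a graph. In Section~\ref{sec:dissect} we observe that monotone normality yields such maps too, and we use them to cut a compactum into pieces along a special order tree. This one construction serves for both implications of our main result.

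In Section~\ref{sec:main} we turn order trees back into graphs and answer question~(ii). Section~\ref{sec:normalform} answers question~(iii), and Section~\ref{sec:subspaces} treats subspaces of end spaces.

\section{Reviewing the compactifications by tangles and by critical vertex sets}
\label{sec:review}

\subsection{Compactifications and compacta}
For compactifications $L$ and $L'$ of a space we write $L\le L'$ if the identity extends to a continuous map $L'\to L$. For Hausdorff compactifications this map is unique, and it is a quotient map. We do not distinguish between equivalent compactifications.

\begin{lemma}[{Ta\u{\i}manov; see \cite[Theorem~3.2.1]{Engelking}}]\label{lem:Taimanov}
Hausdorff compactifications $L$ and $L'$ of a discrete space $V$ satisfy $L\le L'$ if and only if any two subsets of $V$ with disjoint closures in $L$ have disjoint closures in~$L'$.
\end{lemma}

A \emph{Stone space} is a zero-dimensional compact Hausdorff space. A family of sets is \emph{separating} if for any two distinct points some member contains exactly one of them. By compactness, a separating family of clopen sets of a Stone space generates the Boolean algebra of all clopen sets. A set $A$ \emph{splits} a set $B$ if $B$ meets both $A$ and its complement. Partition classes are non-empty.

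An indexed family of sets is \emph{point-finite} (\emph{point-countable}) if each point lies in its members for only finitely (countably) many indices. It is \emph{$\sigma$-point-finite} if it is a countable union of point-finite families. A set is \emph{$\sigma$-discrete} if it is a countable union of sets that are discrete in their subspace topology; these need not be closed.

An \emph{Eberlein compactum} is a space homeomorphic to a weakly compact subset of a Banach space. We use only the following two facts about such spaces.

\begin{theorem}[{Rosenthal~\cite{Rosenthal}, Yakovlev~\cite{Yakovlev}}]\label{thm:Eberlein}
Let $L$ be a Stone space.
\begin{enumerate}
\item $L$ is Eberlein if and only if it has a $\sigma$-point-finite separating family of clopen sets.
\item If $L$ is Eberlein, then every open cover of every subspace of $L$ has a point-countable open refinement.
\end{enumerate}
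\end{theorem}

Rosenthal states (i) with open $F_\sigma$-sets. In a Stone space these are countable unions of clopen sets, which gives the form above.

A $T_1$-space is \emph{monotonically normal} if one can assign to each point $x$ and each open $O\ni x$ an open set $\mu(x,O)$ with $x\in\mu(x,O)\subseteq O$ so that
\[
\mu(x,O)\cap\mu(y,O')\neq\emptyset\quad\text{implies}\quad x\in O'\ \text{ or }\ y\in O.
\]
This property passes to subspaces.

\subsection{Graphs and their \texorpdfstring{$\cC$}{C}-compactifications}
Let $G$ be a graph with non-empty vertex set~$V$, and let $\cX$ be the set of finite subsets of~$V$. For $X\in\cX$ let $\cC_X$ be the discrete space of components of $G-X$. For $Y\subseteq X$ let $\cC_X(Y)$ consist of those with neighbourhood~$Y$, and put $\fC_X=\cC_X(X)$. Thus $X$ is critical if $\fC_X$ is infinite. We write $\crit(X)$ for the set of critical subsets of $X$, and $V[\cC]$ for the set of all vertices of the components in~$\cC$.

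Each $\cC_X(Y)$ is a cofinite subset of $\fC_Y$. Hence $\cC_X$ is the disjoint union of a finite set and the sets $\cC_X(Y)$ with $Y\in\crit(X)$. An end $\omega$ has its tails in one component $C(X,\omega)$ of $G-X$. A critical set $Y\not\subseteq X$ meets exactly one component $C_X(Y)$ of $G-X$, and this component includes all members of $\cC_{X\cup Y}(Y)$.

For $X\subseteq X'$, inclusion defines a map $\cb_{X',X}\colon\cC_{X'}\to\cC_X$. A \emph{\Csys} is a choice of Hausdorff compactifications $\alpha(\cC_X)$ to which all these maps extend continuously. It induces a compactification $\alpha G=G\sqcup\varprojlim\alpha(\cC_X)$ of the 1-complex of~$G$ \cite[Theorem~6.7]{KP}. Deleting the inner points of all edges leaves a Hausdorff compactification $L$ of the discrete space~$V$. A basis of $L$ is formed by the singletons of vertices and the sets
\[
V[O\cap\cC_X]\cup\pi_X^{-1}(O)\qquad (X\in\cX,\ O\subseteq\alpha(\cC_X)\text{ open}),
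\]
where $\pi_X$ is the projection of the inverse limit to $\alpha(\cC_X)$.

\begin{convention}
The topology of $\alpha G$ is generated by the open sets of $G$ and the sets obtained from an open set of $L$ by adding the inner points of all edges at its vertices. So $L$ determines $\alpha G$, and passing from $\alpha G$ to $L$ preserves and reflects the order~$\le$. We therefore call $L$ itself a \emph{\Ccomp} of~$G$.
\end{convention}

Choosing $\alpha(\cC_X)=\beta\cC_X$ gives $\modG$, and we write $\VT=\VT(G)$ for the corresponding space~$L$. Adding instead a single limit point to each $\cC_X(Y)$ with $Y\in\crit(X)$ gives $\minG$, and the corresponding space is $\VG=\VG(G)=V\sqcup\Gamma$ with $\Gamma=\Gamma(G)=\Omega\sqcup\crit(G)$. Both are Stone spaces whose isolated points are the vertices. An \emph{end space} is a space homeomorphic to the subspace $\Omega=\Omega(G)$ for some graph~$G$.

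\begin{theorem}[{\cite[Theorem~7.7 and Lemma~6.12]{KP}}]\label{thm:KP}
Every \Ccomp\ $L$ satisfies $\VG\le L\le\VT$. On the remainder, the map $\VT\to L$ acts coordinatewise by the Stone--\v{C}ech extensions $\beta\cC_X\to\alpha(\cC_X)$.
\end{theorem}

\begin{theorem}[{\cite[Corollary~4.6, Lemma~4.8, Theorems~4.10 and~7.7]{KP}}]\label{thm:fibres}
The fibres of the map $\VT\to\VG$ are singletons, except for the fibres $\Theta_Y$ over critical sets~$Y$. The projection $\pi_Y$ maps $\Theta_Y$ homeomorphically onto $\beta\fC_Y\setminus\fC_Y$. For $\tau\in\Theta_Y$ we have $\pi_X(\tau)=C_X(Y)$ if $Y\not\subseteq X$. If $Y\subseteq X$, then the ultrafilters $\pi_X(\tau)$ and $\pi_Y(\tau)$ both contain $\cC_X(Y)$ and agree on its subsets.
\end{theorem}

Let $\cB(G)$ be the Boolean algebra of all $A\subseteq V$ for which finitely many vertices cover all edges between $A$ and $V\setminus A$. Its members are the sets $V[\cC]\cup X'$ with $\cC\subseteq\cC_X$ and $X'\subseteq X\in\cX$. These are the traces on $V$ of the clopen sets of~$\VT$; compare~\cite{MarBoska}.

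Call two vertex sets $A$ and $B$ \emph{finitely separable} if a finite set of vertices meets all $A$--$B$ paths. Equivalently, there are no infinitely many disjoint $A$--$B$ paths. Equivalently again, $A\setminus A'$ and $B\cap A'$ are finite for some $A'\in\cB(G)$. So two disjoint vertex sets are finitely separable if and only if their closures in $\VT$ are disjoint.

\begin{notation}
For a component $C$ and a set $\cC$ of components of $G-X$ we write $\cl{C}$ and $\cl{\cC}$ for the closures of $V(C)$ and $V[\cC]$ in~$\VG$.
\end{notation}

The next fact spells out the definition of the topology of~$\VG$.

\begin{fact}\label{fact:top}
Let $X\in\cX$.
\begin{enumerate}
\item For $C\in\cC_X$ the set $\cl C$ is clopen. It consists of the vertices of $C$, the ends $\omega$ with $C(X,\omega)=C$, and the critical sets $Y\not\subseteq X$ with $C_X(Y)=C$.
\item For cofinite $\cC\subseteq\fC_X$ the set $\cl{\cC}$ is clopen. It is the union of the sets $\cl C$ with $C\in\cC$, together with the point $X$ if $X$ is critical.
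\item If $X$ is critical, then the sets in (ii) form a neighbourhood basis at the point~$X$. At an end $\omega$, the sets $\cl{C(X',\omega)}$ with $X'\in\cX$ form one.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:separating}
The singletons of vertices and the sets $\cl C$ form a separating family in~$\VG$.
\end{lemma}
\begin{proof}
Only pairs of points in $\Gamma$ need attention, and for two ends the claim is clear. In any other pair, one point is a critical set $Y$ and the other is an end or a critical set not included in~$Y$. The latter lies in $\cl C$ for some $C\in\cC_Y$, while $Y$ does not.
\end{proof}

\subsection{Order trees}
An \emph{order tree} is a poset $T$ with a least element, its \emph{root}, in which every set $\dc t=\{s\mid s\le t\}$ is well-ordered. We write $\uc t=\{s\mid s\ge t\}$ for the \emph{cone} of~$t$. The \emph{height} of $t$ is the order type of $\dc t\setminus\{t\}$, and \emph{successor} always means immediate successor. The tree is \emph{special} if it is a countable union of antichains.

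A \emph{path} of $T$ is a non-empty down-closed chain, and a \emph{high-ray} is a path with no greatest element. A \emph{top} of a high-ray $\rho$ is a node $t$ with $\dc t\setminus\{t\}=\rho$. There may be any number of tops. The paths form a subspace $P(T)$ of $2^T$, and the high-rays form the \emph{ray space} $R(T)\subseteq P(T)$.

\begin{theorem}[{see \cite{Nyikos,Pitz}}]\label{thm:pathMN}
The space $P(T)$ is monotonically normal for every order tree~$T$.
\end{theorem}

\section{The lattice of \texorpdfstring{$\cC$}{C}-compactifications}
\label{sec:lattice}

In this section we recognise the \Ccomp s among all Hausdorff compactifications of~$V$. We shall see that they fill the whole interval between $\VG$ and $\VT$, and that the choices made at different critical vertex sets are independent.

\begin{definition}
A Hausdorff compactification $L$ of $V$ \emph{respects components} if the closure in $L$ of $V(C)$ is open for all $X\in\cX$ and $C\in\cC_X$. It \emph{respects connectivity} if any two vertex sets with disjoint closures in $L$ are finitely separable in~$G$.
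\end{definition}

\begin{example}
Neither property implies the other. For an infinite star with each edge subdivided once, $\beta V$ respects components but not connectivity. For two disjoint infinite stars, the one-point compactification of $V$ respects connectivity but not components.
\end{example}

\begin{notation}
For $Y\in\crit(G)$ we write $\cK(Y)$ for the complete lattice of all Hausdorff compactifications of the discrete space~$\fC_Y$.
\end{notation}

\begin{theorem}\label{thm:lattice}
Let $G$ be any graph, and let $L$ be a Hausdorff compactification of~$V$.
\begin{enumerate}
\item $\VG\le L$ if and only if $L$ respects components.
\item $L\le\VT$ if and only if $L$ respects connectivity.
\item $L$ is a \Ccomp\ if and only if it respects both.
\end{enumerate}
Moreover, the \Ccomp s of $G$ form a complete lattice isomorphic to $\prod_{Y\in\crit(G)}\cK(Y)$.
\end{theorem}
\begin{proof}
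(i). If $\VG\le L$, then the preimage of $\cl C$ in $L$ is clopen and has trace $V(C)$ on~$V$, so it is the closure of $V(C)$. Conversely, the traces on $V$ of the clopen sets of $L$ form a Boolean algebra containing all singletons. If $L$ respects components, then by Lemma~\ref{lem:separating} this algebra contains the trace of every clopen set of~$\VG$. Disjoint closed sets of $\VG$ are separated by a clopen set, so $\VG\le L$ by Lemma~\ref{lem:Taimanov}.

(ii) is Lemma~\ref{lem:Taimanov} combined with our description of disjoint closures in~$\VT$.

We prove (iii) together with the last assertion. Suppose that $\VG\le L\le\VT$, and let $\approx_L$ be the closed equivalence relation on $\VT$ whose classes are the fibres of the map $\VT\to L$. By Theorem~\ref{thm:fibres}, every non-trivial class is included in some~$\Theta_Y$. Identify $\Theta_Y$ with $\beta\fC_Y\setminus\fC_Y$, and collapse in $\beta\fC_Y$ each class included in~$\Theta_Y$. Since the relation is closed, this yields some $L(Y)\in\cK(Y)$. For $L$ and $L'$ between $\VG$ and $\VT$ we have
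\[
L\le L'\iff {\approx_L}\supseteq{\approx_{L'}}\iff L(Y)\le L'(Y)\text{ for all }Y\in\crit(G).
\]
So $L\mapsto (L(Y))_Y$ is an order-embedding of the interval $[\VG,\VT]$ into the product. By Theorem~\ref{thm:KP}, all \Ccomp s lie in this interval. It therefore suffices to show that every element $(K_Y)_Y$ of the product is the image of a \Ccomp .

For $Y\in\crit(X)$ let $K_{X,Y}$ be the closure of $\cC_X(Y)$ in~$K_Y$. Let $\alpha(\cC_X)$ be the topological sum of these spaces and the finitely many remaining points of~$\cC_X$. This is a Hausdorff compactification of~$\cC_X$. Consider $X\subseteq X'$ and $Y\in\crit(X')$. If $Y\subseteq X$, then $\cb_{X',X}$ acts on $\cC_{X'}(Y)$ as the inclusion into $\cC_X(Y)$, which extends to the inclusion $K_{X',Y}\subseteq K_{X,Y}$. Otherwise it is constant on $\cC_{X'}(Y)$ with value $C_X(Y)$. Hence $\cb_{X',X}$ extends continuously, and we have defined a \Csys .

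Let $L$ be the \Ccomp\ it induces. By Theorems~\ref{thm:KP} and~\ref{thm:fibres}, two points of $\Theta_Y$ have the same image in $L$ if and only if they have the same image in~$K_Y$. Thus $L(Y)=K_Y$ for all~$Y$.
\end{proof}

\section{Ends and critical vertex sets form an Eberlein compactum}
\label{sec:Eberlein}

We now establish the two properties of $\VG$ on which the rest of the paper depends. The first is that $\VG$ is Eberlein. The family of all sets $\cl C$ need not even be point-countable, but suitable sets $X$ and the removal of one component for each of them will give a family that works.

\begin{notation}
Fix a well-ordering of~$V$. Let $\cY$ be the set of all $X\in\cX$ with $\vert\fC_X\vert\ge 2$. For $X\in\cY$, let $\cD_X$ be obtained from $\fC_X$ by removing the component that contains the least vertex of $V[\fC_X]$.
\end{notation}

The proof of the next lemma is in the spirit of Halin's result~\cite{Halin} that two vertices have only finitely many minimal separators of each finite size.

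\begin{lemma}\label{lem:pointfinite}
The family $(\,\cl{\cD_X}\mid X\in\cY\,)$ of clopen subsets of $\VG$ is $\sigma$-point-finite.
\end{lemma}
\begin{proof}
For $X\in\cY$ and $A\subsetneq X$, the set $(X\setminus A)\cup V[\fC_X]$ is connected. Let $H(X,A)$ be the component of $G-A$ that includes it, and let $m(X,A)$ be the least vertex of $H(X,A)$. By the choice of $\cD_X$ we have $m(X,A)\notin V[\cD_X]$.

Let $\cY_n$ consist of those $X\in\cY$ with $\vert X\vert\le n$ such that, for every $A\subsetneq X$, all vertices of $X\setminus A$ have distance at most $n$ from $m(X,A)$ in $G-A$. Then $\cY=\bigcup_n\cY_n$. Suppose for a contradiction that some point lies in $\cl{\cD_X}$ for infinitely many $X\in\cY_n$. By the $\Delta$-system lemma, among these there are $X_1,\dots,X_{n+2}$ with a common proper subset $A$ such that the sets $X_i\setminus A$ are pairwise disjoint.

The intersection of the sets $\cl{\cD_{X_i}}$ is open and non-empty, so it contains a vertex~$v$. Each $H(X_i,A)$ contains $v$, so these components are all the same. Call this component $H$ and its least vertex~$m$. As $v\in V[\cD_{X_i}]$ and $m\notin V[\cD_{X_i}]$, every $v$--$m$ walk in $H$ meets each of the $n+2$ disjoint sets $X_i\setminus A$.

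Follow any $v$--$m$ path in $H$ up to its first vertex $x$ in the union of these sets, and continue along a shortest $x$--$m$ path in~$H$. The resulting walk has at most $n+1$ vertices in that union, a contradiction.
\end{proof}

\begin{proposition}\label{prop:Eberlein}
For every graph, $\VG$ is an Eberlein compactum.
\end{proposition}
\begin{proof}
Let $\cU$ consist of the singletons of vertices and, for all $X\in\cY$, the set $\cl{\cD_X}$ and the sets $\cl C$ with $C\in\cD_X$. For fixed $X$ these sets $\cl C$ are disjoint subsets of $\cl{\cD_X}$, so $\cU$ is $\sigma$-point-finite by Lemma~\ref{lem:pointfinite}. It remains to separate two distinct points of~$\Gamma$ by a member of~$\cU$.

By Lemma~\ref{lem:separating} there are $X\in\cX$ and $C\in\cC_X$ such that $\cl C$ contains exactly one of the two points. Choose them with $\vert X\vert$ minimum, and name the points so that $p\in\cl C$ and $q\notin\cl C$. Since $C$ is also a component of $G-N(C)$, minimality gives $C\in\fC_X$.

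Suppose first that $q\in\cl{C'}$ for some $C'\in\cC_X$. Then $C'\in\fC_X$ for the same reason. So $X\in\cY$, and one of $C$ and $C'$ lies in $\cD_X$. Its closure separates $p$ and~$q$.

Otherwise $q$ is a critical set $Y\subseteq X$. As $p$ is not a critical subset of $X$, it lies in the closure of a component of $G-Y$, which $q$ does not. Hence $X=Y$ by minimality, so $X\in\cY$ and $q\in\cl{\cD_X}$. Now $\cl C$ separates the two points if $C\in\cD_X$, and $\cl{\cD_X}$ does if $C\notin\cD_X$.
\end{proof}

The second property says that every clopen set has a finite separator, in a sense that no longer refers to the graph.

\begin{definition}
A \emph{separator map} of a Stone space $L$ assigns to each clopen set $A$ a finite set $S(A)\subseteq L$ so that the following holds for every family $\cA$ of clopen sets: if every neighbourhood of a point $z$ is split by some member of $\cA$, then $z$ lies in the closure of $\bigcup_{A\in\cA}S(A)$.
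\end{definition}

\begin{lemma}\label{lem:graphsep}
For every graph, $\VG$ has a separator map.
\end{lemma}
\begin{proof}
For clopen $A\subseteq\VG$ we have $A\cap V\in\cB(G)$, since $\VG\le\VT$. Choose $X_A\in\cX$ covering all edges between $A\cap V$ and $V\setminus A$, and put $S(A)=X_A\cup\crit(X_A)$. Then $A$ does not split the closure of any connected vertex set that avoids~$X_A$.

Given $\cA$, let $z$ be a point outside the closure $Z$ of $\bigcup_{A\in\cA}S(A)$. We find a neighbourhood of $z$ that no $A\in\cA$ splits. If $z$ is a vertex, take $\{z\}$. If $z$ is an end, take a neighbourhood $\cl{C(X,z)}$ that avoids~$Z$.

If $z$ is a critical set $Y$, take a neighbourhood $\cl\cC$ that avoids $Z$, with $\cC$ cofinite in~$\fC_Y$. For each $A\in\cA$ the point $Y$ is not in $S(A)$, so there is a vertex $y\in Y\setminus X_A$. The set $V[\cC]\cup\{y\}$ is connected and avoids $X_A$, so $A$ does not split~$\cl\cC$.
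\end{proof}

\section{Dissecting a compactum along a special order tree}
\label{sec:dissect}

This section contains no graphs. Its main result, Theorem~\ref{thm:dissect}, arranges an Eberlein Stone space with a separator map along an order tree, while keeping prescribed sets away from the high-rays. We start with two lemmas. Arguments of their kind are familiar from the theory of monotonically normal spaces~\cite{BaloghRudin,WilliamsZhou}.

\begin{lemma}\label{lem:MNsep}
Every monotonically normal Stone space $L$ has a separator map.
\end{lemma}
\begin{proof}
For clopen $A$ and $y\in L$, let $A^y$ be whichever of $A$ and $L\setminus A$ contains~$y$. Choose a finite set $S(A)$ such that the sets $\mu(y,A^y)$ with $y\in S(A)$ cover~$L$.

Given $\cA$, let $O$ be the complement of the closure of $\bigcup_{A\in\cA}S(A)$, and let $z\in O$ and $A\in\cA$. If $\mu(z,O)$ meets $\mu(y,A^y)$ for some $y\in S(A)$, then $z\in A^y$ because $y\notin O$, and so $\mu(y,A^y)\subseteq A^z$. Hence $\mu(z,O)\subseteq A^z$, which shows that no member of $\cA$ splits $\mu(z,O)$.
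\end{proof}

\begin{lemma}\label{lem:partition}
Let $L$ be an Eberlein Stone space with a separator map. Then every open set $O\subseteq L$ has a partition into clopen subsets of~$L$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:Eberlein}~(ii), the set $O$ has a point-countable open cover $\cO$ such that each $P\in\cO$ is included in some clopen set $A_P\subseteq O$. Choose a countable family $h(P)\subseteq\cO$ that covers $A_P$ and contains all members of $\cO$ meeting $S(A_P)$. Call $\cO'\subseteq\cO$ \emph{saturated} if $h(P)\subseteq\cO'$ for all $P\in\cO'$. In that case $\bigcup\cO'=\bigcup_{P\in\cO'}A_P$.

We claim that this union is closed in~$O$. Otherwise some $z\in O$ lies in its closure but not in it. Then every neighbourhood of $z$ is split by some $A_P$ with $P\in\cO'$. So any $P'\in\cO$ containing $z$ meets $S(A_P)$ for some $P\in\cO'$. But then $P'\in\cO'$ and $z\in\bigcup\cO'$, a contradiction.

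Well-order $\cO$ as $(P_\xi)_\xi$, and let $O_\xi$ be the union of a countable saturated family containing~$P_\xi$. Unions of saturated families are saturated, so $\bigcup_{\eta<\xi}O_\eta$ is clopen in~$O$. Hence $O_\xi\setminus\bigcup_{\eta<\xi}O_\eta$ is a countable union of clopen subsets of $L$, and these can be made disjoint. Doing this for all $\xi$ yields the partition.
\end{proof}

For the rest of this section, $L$ is a non-empty Stone space whose isolated points are dense.

\begin{definition}
A \emph{dissection} of $L$ along an order tree $T$ assigns to each $t\in T$ a clopen set $W_t$ and an isolated point $v_t\in W_t$ so that the following hold.
\begin{enumerate}[label={\normalfont (D\arabic*)}]
\item If $t$ is the root, then $W_t=L$.
\item For every node $t$, the sets $W_s$ of its successors $s$ are disjoint subsets of $W_t\setminus\{v_t\}$. The set $Q_t$ of points of $W_t\setminus\{v_t\}$ that lie in none of them contains no isolated point of~$L$.
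\item For every high-ray $\rho$, the sets $W_s$ of its tops $s$ are disjoint subsets of $F_\rho=\bigcap_{t\in\rho}W_t$, and exactly one point $x_\rho\in F_\rho$ lies in none of them.
\end{enumerate}
The dissection is \emph{fine} if $\vert Q_t\vert\le 1$ for all~$t$.
\end{definition}

Conditions like (D3) also appear in the games of~\cite{ABGM,DFM}. We shall repeatedly use that a chain of compact sets without a least member never has an open intersection. In particular, $F_\rho$ is not open.

\begin{lemma}\label{lem:basic}
Every dissection of $L$ has the following properties.
\begin{enumerate}
\item $L$ is the disjoint union of the sets $\{v_t\}$, $Q_t$ and $\{x_\rho\}$, and $t\mapsto v_t$ is a bijection onto the set of isolated points.
\item $Q_t\neq\emptyset$ if and only if $t$ has infinitely many successors.
\item The map $\rho\mapsto x_\rho$ embeds $R(T)$ in~$L$.
\item If $L$ is Eberlein, then $T$ is special.
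\end{enumerate}
\end{lemma}
\begin{proof}
(i). The sets $W_t$ strictly decrease along chains, and they are disjoint for incomparable nodes. So $p(x)=\{t\mid x\in W_t\}$ is a path for each $x\in L$. The map $p$ has the fibre $\{v_t\}\cup Q_t$ over $\dc t$, and the fibre $\{x_\rho\}$ over a high-ray~$\rho$. No $x_\rho$ is isolated, as otherwise $F_\rho$ would be open.

(ii). If $t$ has finitely many successors, then $Q_t$ is open and contains no isolated point, so it is empty. If $t$ has infinitely many, then their sets $W_s$ cannot cover the compact set $W_t\setminus\{v_t\}$.

(iii). The map $p\colon L\to P(T)$ is continuous, and hence closed. So its restriction to the full preimage of $R(T)$ is a closed continuous bijection onto $R(T)$.

(iv). This is essentially Gruenhage's theorem~\cite{Gruenhage}; here is a direct proof. Let $\cU_0\subseteq\cU_1\subseteq\cdots$ be point-finite families of clopen sets whose union is separating. For each node $t$ choose $n,k\in\N$, sets $U^t_1,\dots,U^t_k\in\cU_n$ and a function $\varphi\colon\{0,1\}^k\to\{0,1\}$ such that the indicator functions satisfy
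\[
1_{W_t}=\varphi(1_{U^t_1},\dots,1_{U^t_k}).
\]
Give $t$ the colour $(n,k,\varphi)$. There are countably many colours.

Suppose that $t_0<t_1<\cdots$ all have the same colour. Passing to a subsequence, we may assume for each $\ell\le k$ that the sequence $(U^{t_j}_\ell)_j$ is constant or injective. Let $U_\ell$ be its value in the first case, and put $U_\ell=\emptyset$ in the second. By point-finiteness, $1_{U^{t_j}_\ell}$ converges pointwise to $1_{U_\ell}$. So $\bigcap_j W_{t_j}$ has the indicator function $\varphi(1_{U_1},\dots,1_{U_k})$ and is clopen, which is impossible.

Thus below each node there are only finitely many nodes of its colour. The nodes with a given colour and a given number of such predecessors form an antichain.
\end{proof}

\begin{lemma}\label{lem:unique}
Suppose that $L$ and $L'$ have fine dissections along the same order tree. Then there is a homeomorphism $L\to L'$ that maps $v_t$ to $v'_t$, $Q_t$ onto $Q'_t$ and $x_\rho$ to $x'_\rho$, for all $t$ and~$\rho$.
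\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}~(i) and~(ii), these requirements define a bijection. It maps each $W_t$ onto~$W'_t$. In either space the sets $W_t$ and $\{v_t\}$ form a separating family, so they generate all clopen sets.
\end{proof}

The difficulty in building a dissection is that $F_\rho$ must have just one boundary point. A separator map tells us in advance, after each step, which countably many sets could later cause trouble.

\begin{theorem}\label{thm:dissect}
Suppose that $L$ is Eberlein and has a separator map. Let $(Z_i)_{i\in J}$ be a family of closed sets containing no isolated points of $L$, and suppose that there is a point-countable family $(O_i)_{i\in J}$ of open sets with $Z_i\subseteq O_i$. For all $i\in J$ and clopen $W\subseteq L$, let $\cP(i,W)$ be any partition of $W\setminus Z_i$ into clopen subsets of~$L$. Then $L$ has a dissection along a special order tree such that
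\begin{enumerate}
\item $\bigcup_t Q_t=\bigcup_i Z_i$;
\item whenever $Q_t\neq\emptyset$, there is an $i\in J$ such that $Q_t=W_t\cap Z_i$ and the sets $W_s$ of the successors $s$ of $t$ form the partition $\cP(i,W_t\setminus\{v_t\})$.
\end{enumerate}
\end{theorem}

Partitions $\cP(i,W)$ always exist, by Lemma~\ref{lem:partition}.

\begin{proof}
Let $\cU$ be a point-countable separating family of clopen sets. The \emph{tasks} of a clopen set $A$ are the set $L$, all $U\in\cU$ that meet $S(A)$, and all indices $i\in J$ for which $O_i$ meets $S(A)$. There are only countably many, and we list them in a sequence, allowing repetitions. We also fix a surjection $j\mapsto (a_j,b_j)$ from $\N$ onto $\N^2$ with $a_j\le j$ for all~$j$.

We construct $T$ and non-empty clopen sets $W_t$ level by level, starting with a root and the set~$L$.

\emph{Successor steps.} Let $t$ have height $\lambda+j$, where $\lambda$ is zero or a limit and $j\in\N$. Pick an isolated point $v_t\in W_t$ and put $W=W_t\setminus\{v_t\}$. Let $t'\le t$ be the node of height $\lambda+a_j$. The node $t$ now \emph{performs} the $b_j$th task of $W_{t'}$, as follows.
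\begin{itemize}
\item If the task is a set $U$, then $t$ receives one successor for each non-empty set among $W\cap U$ and $W\setminus U$. Here $Q_t=\emptyset$.
\item If the task is an index $i$, then $t$ receives one successor for each set in $\cP(i,W)$. Here $Q_t=W_t\cap Z_i$.
\end{itemize}
This ensures (D2) and~(ii).

\emph{Limit steps.} Let $\lambda$ be a limit, and let $\rho$ be a high-ray of order type $\lambda$ in the tree constructed so far. If $\rho$ contains a node of height $\lambda'+a$, where $\lambda'$ is zero or a limit and $a\in\N$, then it contains nodes of all heights $\lambda'+j$ with $j\in\N$. So for each $t\in\rho$, every task of $W_t$ is performed by some node in~$\rho$, and this node has a successor in~$\rho$. Consequently:
\begin{equation}\label{eq:tasks}
\parbox{0.84\textwidth}{If $U\in\cU$ is a task of some $W_t$ with $t\in\rho$, then $U$ does not split~$F_\rho$. If $i\in J$ is such a task, then $Z_i$ avoids~$F_\rho$.}
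\end{equation}

The closed set $F_\rho$ is not open, so it has a boundary point. Let $x$ be any such point. Every neighbourhood of $x$ contains $x\in F_\rho$ and a point outside $F_\rho$, so it is split by some $W_t$ with $t\in\rho$. By the definition of a separator map, every open set containing $x$ meets $S(W_t)$ for some $t\in\rho$. Now~\eqref{eq:tasks} shows that every $U\in\cU$ containing $x$ includes $F_\rho$, and that $x$ lies in no~$Z_i$.

In particular, all boundary points of $F_\rho$ lie in the same members of~$\cU$. Since $\cU$ is separating, there is exactly one boundary point~$x_\rho$. The set $F_\rho\setminus\{x_\rho\}$ is then open. We partition it into clopen sets by Lemma~\ref{lem:partition}, and give $\rho$ one top for each class. This ensures~(D3).

The points $v_t$ along a chain are distinct, so the recursion terminates. Its result is a dissection, whose tree is special by Lemma~\ref{lem:basic}~(iv). A point of $\bigcup_i Z_i$ is neither a point $v_t$ nor a point $x_\rho$, so it lies in some~$Q_t$. Together with (ii), this gives~(i).
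\end{proof}

\section{Characterising the coarsest \texorpdfstring{$\cC$}{C}-compactification}
\label{sec:main}

To prove our main result we need, for each special order tree, a graph that can be dissected along it. We use a variant of the uniform $T$-graphs of Diestel and Leader~\cite{DiestelLeader}, which also underlie~\cite{KPrep}. In our variant the cones of all successors of a node have the same neighbourhood, so that each node accounts for at most one critical vertex set.

\begin{definition}
Let $T$ be a special order tree, and fix a map $c\colon T\to\N$ whose fibres are antichains. The graph $G_T$ has vertex set~$T$. Its edges join the pairs $s<t$ for which $c(s)<c(u)$ holds whenever $s<u<t$. For $t\in T$ we put
\[
X_t=\{t\}\cup\{\,s<t\mid c(s)<c(u)\text{ whenever }s<u\le t\,\}.
\]
\end{definition}

Each $X_t$ is finite, since $c$ is injective on it and bounded by~$c(t)$.

\begin{lemma}\label{lem:GT}
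The graph $G_T$ has the following properties.
\begin{enumerate}
\item Every interval $[s,t]$ of $T$ is connected in~$G_T$.
\item $G_T$ is chordal and has no uncountable complete subgraph.
\item For every node $t$, the cones of its successors span components in $\fC_{X_t}$, and $\fC_{X_t}$ has at most one further member.
\end{enumerate}
\end{lemma}
\begin{proof}
(i). If $s<t$, then the node $u\in[s,t)$ with least $c(u)$ is adjacent to~$t$. So by induction on height, every node of $[s,t]$ is joined to $s$ by a path inside $[s,t]$.

(ii). If $s<s'<t$ and $s$ is adjacent to $t$, then $s$ is adjacent to~$s'$. Hence the neighbours of $t$ below $t$ are pairwise adjacent. Applied to a maximal node of a cycle of length at least four, this yields a chord. Complete subgraphs are chains of $T$, so they are countable.

(iii). Let $t'$ be a successor of~$t$. Its cone is connected by~(i), and $t'$ is adjacent to all of~$X_t$. If $s\notin\uc{t'}$ is adjacent to $w\in\uc{t'}$, then $s\le t<w$, and $s\in X_t$ by the definition of the edges. So $\uc{t'}$ spans a member of $\fC_{X_t}$. Any member not of this form contains a neighbour of $t$ below~$t$. These neighbours are pairwise adjacent, so there is at most one such member.
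\end{proof}

\begin{lemma}\label{lem:GTdissect}
The points $v_t=t$ and the closures $W_t$ of the cones $\uc t$ form a fine dissection of $\VG(G_T)$ along~$T$. The points $x_\rho$ are the ends of $G_T$, and $\bigcup_t Q_t=\crit(G_T)$. Moreover, $Q_t=\{X_t\}$ whenever $Q_t\neq\emptyset$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:GT}~(iii) we have $W_t=\{t\}\cup\cl\cC$, where $\cC$ is the cofinite subset of $\fC_{X_t}$ spanned by the cones of the successors of~$t$. Fact~\ref{fact:top}~(ii) shows that $W_t$ is clopen and that (D2) holds, with $Q_t=\{X_t\}$ if $X_t$ is critical and $Q_t=\emptyset$ otherwise. Condition (D1) is clear.

Let $\rho$ be a high-ray. The sets $W_s$ of its tops are disjoint open subsets of~$F_\rho$. Since $F_\rho$ is not open, the set $Q$ of its remaining points is non-empty. Consider any $X\in\cX$. Each vertex of $X$ either lies above a top of $\rho$ or lies outside the cone of some node of~$\rho$. So there are $t\in\rho$ and finitely many tops $s_1,\dots,s_k$ such that
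\[
A=\uc t\setminus(\uc{s_1}\cup\dots\cup\uc{s_k})
\]
avoids~$X$. By Lemma~\ref{lem:GT}~(i) the set $A$ is connected, so it is included in some $C\in\cC_X$. Its closure is $W_t\setminus(W_{s_1}\cup\dots\cup W_{s_k})$, and hence $Q\subseteq\cl C$.

As this holds for every $X$, the set $Q$ contains no vertex and no critical set, and it contains at most one end. This proves (D3), with $x_\rho$ an end. The remaining assertions follow from Lemma~\ref{lem:basic}~(i).
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be a non-empty topological space and $D\subseteq L$. The following are equivalent:
\begin{enumerate}
\item There are a graph $G$ and a homeomorphism $\VG(G)\to L$ that maps $\crit(G)$ onto~$D$.
\item There is such a graph of the form $G_T$ for a special order tree~$T$.
\item $L$ is a zero-dimensional, monotonically normal Eberlein compactum whose isolated points are dense, and $D$ is a $\sigma$-discrete set of non-isolated points.
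\end{enumerate}
\end{theorem}
\begin{proof}
(ii)$\to$(i) is trivial.

(i)$\to$(iii). The space $\VG$ is Eberlein by Proposition~\ref{prop:Eberlein}, and it has a separator map by Lemma~\ref{lem:graphsep}. By Lemma~\ref{lem:pointfinite}, the neighbourhoods $\cl{\cD_Y}$ of the critical sets $Y$ form a point-countable family. So Theorem~\ref{thm:dissect} applies to the singletons $\{Y\}$. It yields a fine dissection along a special order tree $T$ with $\bigcup_t Q_t=\crit(G)$.

For the nodes $t$ of an antichain the open sets $W_t\supseteq Q_t$ are disjoint, so the union of these $Q_t$ is discrete. Hence $\crit(G)$ is $\sigma$-discrete. Next, obtain $T^+$ from $T$ by giving each node $t$ a new successor $t^+$, and put $W_{t^+}=\{v_t\}$. Then $x\mapsto\{t\in T^+\mid x\in W_t\}$ is a continuous injection of the compact space $\VG$ into $P(T^+)$. So $\VG$ is monotonically normal by Theorem~\ref{thm:pathMN}.

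(iii)$\to$(ii). The space $L$ has a separator map by Lemma~\ref{lem:MNsep}. Write $D$ as a disjoint union of discrete sets~$D_n$, and for $d\in D_n$ choose an open set $P_d$ with $P_d\cap D_n=\{d\}$. For fixed $n$ the sets $\mu(d,P_d)$ with $d\in D_n$ are pairwise disjoint. So the family $(\,\mu(d,P_d)\mid d\in D\,)$ is point-countable, and Theorem~\ref{thm:dissect} applies to the singletons~$\{d\}$. It yields a fine dissection of $L$ along a special order tree $T$ with $\bigcup_t Q_t=D$. Lemmas~\ref{lem:GTdissect} and~\ref{lem:unique} provide the required homeomorphism $\VG(G_T)\to L$.
\end{proof}

\begin{corollary}\label{cor:remainder}
Let $K$ be a topological space and $D\subseteq K$. The following are equivalent:
\begin{enumerate}
\item There are a graph $G$ and a homeomorphism $\Gamma(G)\to K$ that maps $\crit(G)$ onto~$D$.
\item $K$ is a zero-dimensional, monotonically normal Eberlein compactum and $D$ is $\sigma$-discrete.
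\end{enumerate}
\end{corollary}
\begin{proof}
(i)$\to$(ii) follows from Theorem~\ref{thm:main}, as $\Gamma$ is closed in~$\VG$.

(ii)$\to$(i). If $K$ is empty, take a finite graph. Otherwise put $L=K\sqcup(K\times\N)$, and let $r\colon L\to K$ send both $x$ and $(x,n)$ to~$x$. Let the points of $K\times\N$ be isolated. As basic neighbourhoods of $x\in K$ take the sets $r^{-1}(P)\setminus F$, where $P\ni x$ is open in $K$ and $F\subseteq K\times\N$ is finite. Then $L$ is a Stone space whose isolated points are dense, and $K$ is its subspace of non-isolated points.

The preimages under $r$ of a $\sigma$-point-finite separating family of clopen sets of $K$, together with the singletons of isolated points, show that $L$ is Eberlein. For $x\in K$ and open $O\ni x$ in $L$, choose a basic neighbourhood $r^{-1}(P)\setminus F\subseteq O$ of $x$ and put $\mu_L(x,O)=r^{-1}(\mu(x,P))\setminus F$. For isolated $x$ put $\mu_L(x,O)=\{x\}$. If two sets of the first kind meet, then so do the corresponding sets $\mu(x,P)$ in~$K$. Hence $\mu_L$ witnesses that $L$ is monotonically normal. Now apply Theorem~\ref{thm:main} to $L$ and~$D$.
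\end{proof}

\begin{corollary}\label{cor:ends}
A space is an end space if and only if it has a zero-dimensional, monotonically normal Eberlein compactification with $\sigma$-discrete remainder. In particular, the compact end spaces are precisely the zero-dimensional, monotonically normal Eberlein compacta.
\end{corollary}
\begin{proof}
The closure of $\Omega$ in $\Gamma$ is such a compactification. For the converse, apply Corollary~\ref{cor:remainder} with $D$ the remainder.
\end{proof}

One might hope to drop the compactification from Corollary~\ref{cor:ends}, and to ask only for a monotonically normal subspace of an Eberlein Stone space that is complete in a suitable sense. This fails even for $G_\delta$-subspaces:

\begin{example}
Let $A=I\cup\{\infty\}$ be the one-point compactification of an uncountable discrete space~$I$, and let $\N^+=\N\cup\{\infty\}$ be that of~$\N$. Then
\[
M=(A\times\N^+)\setminus(\{\infty\}\times\N)
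\]
is a $G_\delta$-subspace of an Eberlein Stone space. It is monotonically normal: let $\mu$ choose singletons at isolated points, subsets of $\{a\}\times\N^+$ at the points $(a,\infty)$ with $a\in I$, and traces of open rectangles at $(\infty,\infty)$.

Suppose that $M$ embeds in a monotonically normal Eberlein Stone space~$K$. The set $R=A\times\{\infty\}$ is compact and each $I\times\{n\}$ with $n\in\N$ is closed in~$M$. So there are clopen sets $A_n\supseteq R$ in $K$ that avoid $I\times\{n\}$. Every neighbourhood of every point of $R$ is split by some~$A_n$. By Lemma~\ref{lem:MNsep}, the set $R$ is included in the closure of a countable set. Only countably many members of a point-countable family of clopen sets meet this closure, so $R$ has a countable separating family of clopen sets and is metrisable, which is false. Hence $M$ is not an end space.
\end{example}

\section{Special order trees give rise to all \texorpdfstring{$\cC$}{C}-compactifications}
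\label{sec:normalform}

The space $\VG$ does not record how a neighbourhood of a critical vertex set falls into components, but the finer \Ccomp s depend on this. By choosing the partitions in Theorem~\ref{thm:dissect} with care, we can preserve this information too.

\begin{theorem}\label{thm:normalform}
Let $G$ be any graph. There is a special order tree $T$ with node set $V(G)$ such that the chordal graph $H=G_T$ has the following properties.
\begin{enumerate}
\item The identity on $V$ extends to a homeomorphism $\VG(G)\to\VG(H)$ that maps ends to ends and critical vertex sets to critical vertex sets.
\item Any two vertex sets are linked by infinitely many disjoint paths in $G$ if and only if they are so linked in~$H$.
\item $G$ and $H$ have the same \Ccomp s. In particular, $\VT(G)=\VT(H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
As in the proof of Theorem~\ref{thm:main}, we apply Theorem~\ref{thm:dissect} to $\VG(G)$ and the singletons of critical sets. This time we prescribe the partitions. Given $Y\in\crit(G)$ and a clopen set $W\ni Y$, choose a cofinite $\cC\subseteq\fC_Y$ with $\cl\cC\subseteq W$. Let $\cP(Y,W)$ consist of the sets $\cl C$ with $C\in\cC$, and of $W\setminus\cl\cC$ if this is non-empty. For $W\not\ni Y$ choose any partition.

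We obtain a fine dissection along a special order tree~$T$. Identify each node $t$ with the vertex $v_t$, so that $W_t\cap V=\uc t$, and put $H=G_T$. Lemmas~\ref{lem:GTdissect} and~\ref{lem:unique} give~(i).

Let $Y$ be critical in~$G$, say $Q_t=\{Y\}$. Its image is the critical set $X_t$ of~$H$. View components as vertex sets. By the choice of the partitions, $\fC_Y$ in $G$ differs in only finitely many members from the set of cones of the successors of~$t$. By Lemma~\ref{lem:GT}~(iii), so does $\fC_{X_t}$ in~$H$. Hence
\begin{equation}\label{eq:same}
\text{$\fC_Y$ in $G$ and $\fC_{X_t}$ in $H$ have finite symmetric difference.}
\end{equation}

The algebra $\cB(G)$ is generated by the singletons, the components of the graphs $G-X$, and the sets $V[\cC]$ with $Y\in\crit(G)$ and $\cC\subseteq\fC_Y$. Generators of the first two kinds are traces of clopen sets of $\VG(G)=\VG(H)$, so they lie in $\cB(H)$. By~\eqref{eq:same}, a generator of the third kind is the union of finitely many generators of the second kind and a set of components of $H-X_t$. So it lies in $\cB(H)$ as well. The argument is symmetric, and therefore $\cB(G)=\cB(H)$.

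This algebra determines which pairs of vertex sets are finitely separable, which proves~(ii). It also determines $\VT$, by Lemma~\ref{lem:Taimanov}. By Theorem~\ref{thm:lattice}, the \Ccomp s of either graph are the Hausdorff compactifications of $V$ between $\VG$ and $\VT$, which proves~(iii).
\end{proof}

Applying Theorem~\ref{thm:lattice} to $G_T$, we arrive at a complete list of \Ccomp s.

\begin{obs}
Every \Ccomp\ of every graph is specified by a special order tree together with, for each node that has infinitely many successors, a Hausdorff compactification of its discrete set of successors. Every such choice occurs. One-point compactifications throughout give $\VG$, and Stone--\v{C}ech compactifications throughout give~$\VT$.\qed
\end{obs}

\section{Subspaces of end spaces}
\label{sec:subspaces}

So far we have applied Theorem~\ref{thm:dissect} only to singletons. Applying it to larger closed sets tells us which ends of a graph can be discarded so that the rest is still an end space.

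A set is \emph{locally closed} if it is the intersection of an open and a closed set, and \emph{$\sigma$-locally closed} if it is a countable union of such sets. Every finite Boolean combination of closed sets is a finite union of locally closed sets. A discrete subspace of a Hausdorff space is open in its closure, so $\sigma$-discrete sets are $\sigma$-locally closed.

The following lemma belongs to the theory of absolute Borel classes developed by Holick\'y and Spurn\'y~\cite{HolickySpurny}. We include a proof, which uses a selection argument of the type found there.

\begin{lemma}\label{lem:absolute}
Let $M$ be a subspace of two compact Hausdorff spaces $K$ and~$K'$. If $K'\setminus M$ is $\sigma$-locally closed in $K'$, then $K\setminus M$ is $\sigma$-locally closed in~$K$.
\end{lemma}
\begin{proof}
The complement of the closure of $M$ is open in $K$, so we may assume that $M$ is dense in~$K$. Let $\Delta$ be the closure of $\{(x,x)\mid x\in M\}$ in $K\times K'$. For each $z\in K$, the set $\Delta(z)=\{z'\mid (z,z')\in\Delta\}$ is compact and non-empty. Since both spaces are Hausdorff and induce the same topology on $M$, every $z'\in\Delta(z)$ satisfies $z'\in M\Leftrightarrow z\in M$.

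Write $K'\setminus M=\bigcup_n (A_{2n}\setminus A_{2n+1})$ with all $A_j$ closed. For $z\in K$ define $e(z)\subseteq\N$ recursively: put $j$ into $e(z)$ if and only if $\Delta(z)$ contains a point that lies in $A_j$ and in all $A_i$ with $i\in e(z)$ and $i<j$. By compactness, some $z'\in\Delta(z)$ lies in all $A_j$ with $j\in e(z)$. By the definition of $e(z)$, it lies in no other~$A_j$. Hence
\[
K\setminus M=\bigcup_n\,\{\,z\in K\mid 2n\in e(z)\text{ and }2n+1\notin e(z)\,\}.
\]
For closed $A\subseteq K'$, the set of all $z$ for which $\Delta(z)$ meets $A$ is closed, being the projection of a compact set. So by induction on $j$, the set of all $z$ with $j\in e(z)$ is a finite Boolean combination of closed sets. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:subspaces}
Let $G$ be any graph and $M\subseteq\Omega(G)$. The following are equivalent:
\begin{enumerate}
\item $M$ is an end space.
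\item $\Omega(G)\setminus M$ is a countable union of locally closed subsets of $\Omega(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\to$(ii). By Corollary~\ref{cor:ends}, the space $M$ has a Hausdorff compactification with $\sigma$-discrete remainder. By Lemma~\ref{lem:absolute}, the set $\Gamma(G)\setminus M$ is $\sigma$-locally closed in $\Gamma(G)$. Intersecting with $\Omega(G)$ gives~(ii).

(ii)$\to$(i). Since $\crit(G)$ is $\sigma$-discrete by Theorem~\ref{thm:main}, the set $\Gamma\setminus M$ is $\sigma$-locally closed in~$\Gamma$. So we can write $\Gamma\setminus M=\bigcup_n (P_n\cap A_n)$, where each $P_n$ is open in $\VG$ and each $A_n\subseteq\Gamma$ is closed.

By Proposition~\ref{prop:Eberlein} and Lemmas~\ref{lem:graphsep} and~\ref{lem:partition}, each $P_n$ has a partition $\cP_n$ into clopen subsets of~$\VG$. For every pair $i=(n,P)$ with $P\in\cP_n$, put $O_i=P$ and $Z_i=P\cap A_n$. The family $(O_i)$ is point-countable, and the closed sets $Z_i$ have union $\Gamma\setminus M$.

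Theorem~\ref{thm:dissect} now yields a dissection of $\VG$ along a special order tree $T$ with $\bigcup_t Q_t=\Gamma\setminus M$. By Lemma~\ref{lem:basic}~(i), the points $x_\rho$ are precisely the points of~$M$. So $M$ is homeomorphic to $R(T)$ by Lemma~\ref{lem:basic}~(iii). By the same lemma and Lemma~\ref{lem:GTdissect}, the space $R(T)$ is homeomorphic to $\Omega(G_T)$.
\end{proof}

\end{document}
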